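\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dv}{div}

\title[Stability of the bridge inequality]{A short proof of local stability for the Sobolev--Escobar bridge inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Li and Zhang that, near the set of minimizers, the deficit in the Sobolev--Escobar bridge inequality controls the squared $\dot H^1$ distance to that set. The proof takes place on the Euclidean half-space and is the same for every value $T>0$ of the trace norm. A null vector of the constrained second variation, multiplied by an explicit weight, solves a Neumann problem, and one integration by parts shows that it is a quadratic polynomial. No conformal model and no separation of variables are needed.

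\medskip
\noindent\textbf{Key words:} Quantitative stability, Sobolev trace inequality, Obata identity.
\end{abstract}

\maketitle

\section{Introduction}

Once the extremals of a sharp Sobolev inequality are known, one can ask whether the deficit of a function controls its distance from them. This note concerns that question on the half-space
\[
\HH:=\{x\in\R^n:x_1>0\},\qquad n\ge3 .
\]
Let $\dot H^1(\HH)$ be the completion of $C_c^\infty(\overline\HH)$ in the norm $\|u\|:=\|\nabla u\|_{L^2(\HH)}$, and put $2^*=\frac{2n}{n-2}$ and $2^\#=\frac{2(n-1)}{n-2}$.

Two classical inequalities lie behind the problem. The sharp Sobolev inequality for the $L^{2^*}(\R^n)$ norm is due to Aubin and Talenti \cite{Aubin76,Talenti76}, and its stability to Bianchi and Egnell \cite{BE91}. The sharp trace inequality for the $L^{2^\#}(\partial\HH)$ norm is due to Escobar \cite{Escobar88}, and its stability to Ho \cite{Ho22}. The bridge problem prescribes both norms:
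\begin{gather*}
\Phi(T):=\inf_{u\in\mathcal A_T}\|u\|,\\
\mathcal A_T:=\bigl\{u\in\dot H^1(\HH):\|u\|_{L^{2^*}(\HH)}=1,\ \|u\|_{L^{2^\#}(\partial\HH)}=T\bigr\}.
\end{gather*}
It gives the Sobolev inequality at $T=0$ and the Escobar inequality at one value $T_E>0$.

The minimizers were found by Carlen and Loss \cite[Theorem~3.1]{CL94}; see also Maggi and Neumayer \cite[Theorem~1.1]{MN17}. For each $T>0$ there are $c>0$, $t\in\R$ and $a\in\{1,0,-1\}$ such that, with
\begin{equation}\label{eq:U}
\rho(x):=|x-te_1|^2+a,\qquad U:=c\,\rho^{-\frac{n-2}{2}},
\end{equation}
the function $\rho$ is positive on $\overline\HH$ and the set of minimizers is
\begin{equation}\label{eq:M}
\mathcal M_T=\bigl\{\pm r^{\frac{n-2}{2}}U\bigl(r(\,\cdot-z)\bigr):r>0,\ z\in\partial\HH\bigr\}.
\end{equation}
The values $a=1,0,-1$ correspond to $T<T_E$, $T=T_E$ and $T>T_E$.

Fan, Li and Zhang \cite{FLZ26} proved local stability for $T\ne T_E$. The difficulty is to identify the null vectors of the second variation under the two constraints. They pass to a geodesic ball in the sphere or in hyperbolic space, according to the sign of $a$, expand in spherical harmonics, and study the resulting singular ordinary differential equations. Model balls are also used for the unconstrained linearized equation by Han and Li \cite{HL00}, Almaraz \cite{Almaraz11}, and Cruz-Bl\'azquez, Pistoia and Vaira \cite{CPV22}. To return to the nonlinear problem, \cite{FLZ26} constructs a nearest minimizer, corrects the perturbation so that it satisfies the linearized constraints, and proves a spectral gap.

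Our argument stays on $\HH$. We write a null vector as $\rho^{-n/2}f$. This removes the Robin term from the boundary condition and turns the two Lagrange multipliers into constants, which disappear on differentiation. The trace-free Hessian $E$ of $f$ then satisfies
\[
\dv(\rho^{1-n}E)=0,
\]
and testing this identity with $\nabla f$, less a constant vector, gives $E=0$. The sign of $a$ plays no role. A single compactness argument finishes the proof, without nearest points or corrections. Besides \eqref{eq:U}--\eqref{eq:M}, on which \cite{FLZ26} also relies, we use only textbook facts: the Sobolev and trace embeddings and their local compactness, the implicit function theorem, and linear elliptic regularity.

The underlying ideas have earlier sources. The identity for $E$ is the linearization of Obata's identity \cite{Obata71} for $u^{-2/(n-2)}$, where $u$ solves the critical equation. The nonlinear identity and its variants have been used to classify solutions in the presence of a boundary by Escobar \cite{Escobar90}, Ciraolo, Figalli and Roncoroni \cite{CFR20}, and Zhou \cite{Zhou24}. The operator in the equation for $f$ is the one associated with weighted Poincar\'e inequalities for generalized Cauchy measures, which Nguyen \cite{Nguyen14} and Huguet \cite{Huguet23} treat by integrated Bochner formulas. Deducing stability from the second variation is the strategy of \cite{BE91}. Our contribution is to observe that the linearized identity settles the doubly constrained problem directly.

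For $u\in\mathcal A_T$, the deficit and the distance to the minimizers are
\[
\delta_T(u):=\|u\|^2-\Phi(T)^2,\qquad d_T(u):=\inf_{v\in\mathcal M_T}\|u-v\|.
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $T>0$. There are $\alpha_T,\varepsilon_T>0$ such that
\[
\delta_T(u)\ge\alpha_T\,d_T(u)^2
\qquad\text{for all }u\in\mathcal A_T\text{ with }d_T(u)<\varepsilon_T .
\]
\end{theorem}

For $T\ne T_E$ this is equivalent to \cite[Theorem~1.1]{FLZ26}, which is stated with a remainder $o(d_T(u)^2)$. The proof below includes $T=T_E$. As in \cite{FLZ26}, the constants are not explicit.

\begin{remark}
Neumayer \cite{Neumayer26} proved that $\delta_T(u_k)\to0$ implies $d_T(u_k)\to0$, and deduced from the local estimate that, with a smaller constant, it holds on all of $\mathcal A_T$. That result is not used here.
\end{remark}

\section{Reduction to a Neumann problem}

Fix $T>0$, and let $\rho$ and $U$ be as in \eqref{eq:U}. Note that $\rho$ is comparable to $1+|x|^2$ on $\overline\HH$. Since $|\nabla\rho|^2=4(\rho-a)$ and $D^2\rho=2I$, for every $m\in\R$ we have
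\begin{equation}\label{eq:powers}
\begin{aligned}
\Delta\rho^{-m}&=2m(2m+2-n)\rho^{-m-1}-4am(m+1)\rho^{-m-2}&&\text{in }\HH,\\
\partial_1\rho^{-m}&=2mt\,\rho^{-m-1}&&\text{on }\partial\HH.
\end{aligned}
\end{equation}

\subsection{The Lagrangian and its second variation}

Taking $m=\frac{n-2}{2}$ in \eqref{eq:powers} gives, for suitable constants $\lambda$ and $\sigma$,
\begin{align*}
-\Delta U&=n(n-2)a\,\rho^{-2}U=\lambda U^{2^*-1}&&\text{in }\HH,\\
-\partial_1U&=-(n-2)t\,\rho^{-1}U=\sigma U^{2^\#-1}&&\text{on }\partial\HH.
\end{align*}
Define the constraint map $G=(G_1,G_2)$ and the Lagrangian $\mathcal L$ by
\[
G(u):=\Bigl(\int_\HH|u|^{2^*},\int_{\partial\HH}|u|^{2^\#}\Bigr),\qquad
\mathcal L(u):=\|u\|^2-\frac{2\lambda}{2^*}G_1(u)-\frac{2\sigma}{2^\#}G_2(u).
\]
Both are $C^2$ on $\dot H^1(\HH)$ because $2^*,2^\#>2$, and the equations for $U$ say that $\mathcal L'(U)=0$. Since $G$ is constant on $\mathcal A_T$, Taylor's formula gives
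\begin{equation}\label{eq:taylor}
\delta_T(u)=\mathcal L(u)-\mathcal L(U)=Q(u-U)+o(\|u-U\|^2)
\quad\text{as }u\to U\text{ in }\mathcal A_T,
\end{equation}
where $Q=\frac12\mathcal L''(U)$ is the quadratic form
\[
Q(\psi)=\|\psi\|^2-K(\psi),\qquad
K(\psi):=n(n+2)a\int_\HH\rho^{-2}\psi^2-nt\int_{\partial\HH}\rho^{-1}\psi^2 .
\]

The form $K$ is sequentially weakly continuous. Indeed, if $\psi_k\rightharpoonup\psi$, then $\psi_k^2$ is bounded in $L^{n/(n-2)}(\HH)$ and in $L^{(n-1)/(n-2)}(\partial\HH)$, and it converges to $\psi^2$ locally in $L^1$ on both sets. It therefore converges weakly in these two spaces, whose duals contain $\rho^{-2}$ and $\rho^{-1}$ respectively.

The linearized constraints define the space
\begin{equation}\label{eq:X}
\mathcal X:=\ker G'(U)=\Bigl\{\psi\in\dot H^1(\HH):\int_\HH\rho^{-\frac{n+2}{2}}\psi=\int_{\partial\HH}\rho^{-\frac n2}\psi=0\Bigr\}.
\end{equation}
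The map $G'(U)$ is onto $\R^2$, as one sees by applying it to $U$ and to a nonzero nonnegative function in $C_c^\infty(\HH)$. By the implicit function theorem, each $\psi\in\mathcal X$ is the velocity of a curve $U+s\psi+o(s)$ in $\mathcal A_T$. Since $\delta_T\ge0$, inserting this curve in \eqref{eq:taylor} yields
\begin{equation}\label{eq:nonneg}
Q\ge0\qquad\text{on }\mathcal X.
\end{equation}

\subsection{The equation for null vectors}

For $R\ge1$, write $\Omega_R:=\{x\in\HH:R<|x|<2R\}$.

\begin{proposition}\label{prop:reduction}
Let $\psi\in\mathcal X$ satisfy $Q(\psi)=0$, and put $f:=\rho^{n/2}\psi$. Then $f\in C^\infty(\overline\HH)$, and there are constants $c_1,c_2$ such that
\begin{equation}\label{eq:neumann}
\left\{
\begin{aligned}
\rho\,\Delta f-n\nabla\rho\cdot\nabla f+2nf&=c_1&&\text{in }\HH,\\
\partial_1f&=c_2&&\text{on }\partial\HH.
\end{aligned}
\right.
\end{equation}
Moreover,
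\begin{equation}\label{eq:decay}
\lim_{R\to\infty}\int_{\Omega_R}\rho^{-n}|\nabla f|^2=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:nonneg}, $\psi$ minimizes $Q$ on $\mathcal X$. Hence $Q'(\psi)$ vanishes on $\mathcal X$ and is a linear combination of the two functionals in \eqref{eq:X}. This means that $\psi$ is a weak solution of
\begin{equation}\label{eq:jacobi}
\begin{aligned}
\Delta\psi+n(n+2)a\,\rho^{-2}\psi&=c_1\rho^{-\frac{n+2}{2}}&&\text{in }\HH,\\
\partial_1\psi-nt\,\rho^{-1}\psi&=c_2\rho^{-\frac n2}&&\text{on }\partial\HH.
\end{aligned}
\end{equation}
The coefficients and data are smooth, so $\psi\in C^\infty(\overline\HH)$ by elliptic regularity. By \eqref{eq:powers} with $m=\frac n2$, the function $w:=\rho^{-n/2}$ satisfies
\[
\Delta w+n(n+2)a\,\rho^{-2}w=2n\rho^{-1}w\ \text{ in }\HH,\qquad
\partial_1w-nt\,\rho^{-1}w=0\ \text{ on }\partial\HH.
\]
Substituting $\psi=wf$ in \eqref{eq:jacobi} and using $2\nabla w=-n\rho^{-1}w\nabla\rho$ gives \eqref{eq:neumann}.

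Finally, $\rho^{-n/2}\nabla f=\nabla\psi+\frac n2\psi\,\rho^{-1}\nabla\rho$, and $\rho^{-1}|\nabla\rho|\le C/R$ on $\Omega_R$. Since $|\Omega_R|^{2/n}\le CR^2$, H\"older's inequality gives
\[
\int_{\Omega_R}\rho^{-n}|\nabla f|^2\le C\|\nabla\psi\|_{L^2(\Omega_R)}^2+C\|\psi\|_{L^{2^*}(\Omega_R)}^2\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:liouville} in the appendix shows that \eqref{eq:neumann} and \eqref{eq:decay} force $f$ to be a combination of $1,x_1,\dots,x_n$ and $|x|^2$. The two constraints remove two of these $n+2$ dimensions, and the other $n$ come from symmetries.

\begin{proposition}\label{prop:tangent}
If $\psi\in\mathcal X$ and $Q(\psi)=0$, then there is a curve $(U_s)_{s\in\R}$ in $\mathcal M_T$ with $\|U_s-U-s\psi\|=o(s)$ as $s\to0$.
\end{proposition}

\begin{proof}
For $\gamma\in\R$ and $z\in\partial\HH$, consider
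\[
U_s(x):=e^{\frac{n-2}{2}\gamma s}\,U\bigl(e^{\gamma s}(x+sz)\bigr)\in\mathcal M_T .
\]
For $|s|\le1$ we have $|\partial_s\nabla U_s|\le C(1+|x|)^{1-n}\in L^2(\HH)$. By dominated convergence, the curve is differentiable in $\dot H^1(\HH)$ at $s=0$, with velocity
\begin{align*}
Z&=\gamma\Bigl(\frac{n-2}{2}U+x\cdot\nabla U\Bigr)+z\cdot\nabla U\\
&=\frac{(n-2)c}{2}\,\rho^{-\frac n2}\Bigl(\gamma\bigl(\rho(0)-|x|^2\bigr)-2z\cdot x\Bigr).
\end{align*}
Since $G(U_s)$ is constant, $Z\in\mathcal X$.

By Propositions~\ref{prop:reduction} and~\ref{prop:liouville}, $\rho^{n/2}\psi$ is a combination of $1,x_1,\dots,x_n,|x|^2$. Choose $\gamma$ and $z$ so that $\rho^{n/2}Z$ has the same coefficients of $|x|^2,x_2,\dots,x_n$. Then
\[
\psi-Z=\rho^{-\frac n2}(A+Bx_1)\in\mathcal X
\]
for some $A,B\in\R$. The boundary constraint in \eqref{eq:X} reads $A\int_{\partial\HH}\rho^{-n}=0$, so $A=0$. The interior constraint then reads $B\int_\HH x_1\rho^{-n-1}=0$, so $B=0$. Thus $\psi=Z$.
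\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, there are $u_k\in\mathcal A_T$ with
\[
0<d_k:=d_T(u_k)\to0,\qquad \delta_T(u_k)=o(d_k^2).
\]
The symmetries in \eqref{eq:M} are linear isometries of $\dot H^1(\HH)$ that preserve $\mathcal A_T$ and act transitively on $\mathcal M_T$. Applying one of them to each $u_k$, we may assume that $s_k:=\|u_k-U\|$ lies in $[d_k,2d_k]$. Put $\psi_k:=(u_k-U)/s_k$, so that $\|\psi_k\|=1$, and pass to a subsequence with $\psi_k\rightharpoonup\psi$.

Since $G(u_k)=G(U)$, we have $G'(U)\psi_k\to0$, and hence $\psi\in\mathcal X$. By \eqref{eq:taylor}, $1-K(\psi_k)=Q(\psi_k)\to0$, and hence $K(\psi)=1$. Now \eqref{eq:nonneg} gives
\[
0\le Q(\psi)=\|\psi\|^2-1\le0 .
\]
Therefore $Q(\psi)=0$ and $\|\psi\|=1$, and the latter implies $\psi_k\to\psi$ strongly. With the curve of Proposition~\ref{prop:tangent},
\[
d_k\le\|u_k-U_{s_k}\|\le s_k\|\psi_k-\psi\|+\|U+s_k\psi-U_{s_k}\|=o(s_k).
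\]
This contradicts $s_k\le2d_k$.
\end{proof}

\appendix

\section{Kernel identification on the half-space}

\begin{proposition}\label{prop:liouville}
If $f\in C^\infty(\overline\HH)$ satisfies \eqref{eq:neumann} and \eqref{eq:decay}, then $f$ is a linear combination of $1,x_1,\dots,x_n$ and $|x|^2$.
\end{proposition}

\begin{proof}
Let $E:=D^2f-\frac1n(\Delta f)I$. Take the gradient of the first equation in \eqref{eq:neumann}. Because $D^2\rho=2I$, the terms $-nD^2\rho\,\nabla f$ and $2n\nabla f$ cancel, leaving
\begin{equation}\label{eq:grad}
\rho\,\nabla\Delta f=nE\,\nabla\rho .
\end{equation}
Since $\dv E=\frac{n-1}{n}\nabla\Delta f$, it follows that
\[
\dv(\rho^{1-n}E)=\tfrac{n-1}{n}\,\rho^{-n}\bigl(\rho\,\nabla\Delta f-nE\,\nabla\rho\bigr)=0 .
\]
Put $V:=\nabla f-c_2e_1$. As $E$ is symmetric and trace-free,
\begin{equation}\label{eq:obata}
\dv(\rho^{1-n}EV)=\rho^{1-n}\,E:D^2f=\rho^{1-n}|E|^2 .
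\end{equation}
On $\partial\HH$ the condition $\partial_1f=c_2$ gives $V_1=0$, and differentiating it tangentially gives $E_{1j}=0$ for $j\ge2$. Thus $EV\cdot e_1=0$ on $\partial\HH$.

Let $R\ge1$, and let $\eta$ be a smooth cutoff with $\eta=1$ for $|x|\le R$, $\eta=0$ for $|x|\ge2R$, and $|\nabla\eta|\le2/R$. Multiply \eqref{eq:obata} by $\eta^2$ and integrate by parts. The boundary term vanishes, so
\[
\int_\HH\eta^2\rho^{1-n}|E|^2=-2\int_\HH\eta\,\rho^{1-n}\,EV\cdot\nabla\eta .
\]
By the Cauchy--Schwarz inequality and the bound $\rho|\nabla\eta|^2\le C$,
\[
\int_\HH\eta^2\rho^{1-n}|E|^2\le4\int_\HH\rho^{1-n}|V|^2|\nabla\eta|^2
\le C\int_{\Omega_R}\rho^{-n}\bigl(|\nabla f|^2+c_2^2\bigr).
\]
The right side tends to zero as $R\to\infty$, by \eqref{eq:decay} and the integrability of $\rho^{-n}$. Hence $E=0$. By \eqref{eq:grad}, $\Delta f$ is constant, so $D^2f$ is a constant multiple of $I$. The conclusion follows.
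\end{proof}

\end{document}
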